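\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\sfc}{\mathsf{c}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\sect}{Sec}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[A law of cosines for optimal transport]{Sectional and intermediate Ricci
curvature via a law of cosines for optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

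\begin{abstract}
We characterize lower bounds on the $p$-Ricci curvature of a complete Riemannian
manifold, and in particular on its sectional curvature, by entropy inequalities
which involve only distances and measures. The characterization of Ketterer and
Mondino assumes that the Wasserstein geodesic is $p$-rectifiable at all times, and
it contains a correction term depending on the derivative of the transport. We
remove both the assumption on intermediate times and the correction term. Convexity
of the entropy is replaced by a law of cosines for the density, which has optimal
distortion coefficients and holds along every geodesic with $p$-rectifiable
endpoints. We deduce $p$-dimensional Brunn--Minkowski inequalities with explicit
constants.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A lower bound on the Ricci curvature is equivalent to an inequality between the
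entropies of three measures on a Wasserstein geodesic \cite{CMS,vRS}. That
inequality mentions only distances and measures, which is why Lott--Villani
\cite{LV} and Sturm \cite{St} could adopt it as a definition in non-smooth spaces.
In this paper we find inequalities of the same nature which are equivalent to lower
bounds on the sectional curvature and, more generally, on the $p$-Ricci curvature
$\ric_p$, the trace of the curvature tensor over $p$-planes.

Our starting point is the theorem of Ketterer and Mondino
\cite[Theorems 1.2 and 6.1]{KM}. They proved that $\ric_p\ge K$ is equivalent to a
convexity property of the entropy relative to the Hausdorff measure $\cH^p$, along
those $W_2$-geodesics which are $p$-rectifiable at all times. In their inequality
$K$ is replaced by $K-\kappa_\gamma$, where $\kappa_\gamma\ge0$ measures how fast the
tangent plane of the moving measure rotates along the transport geodesic $\gamma$.
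They showed that convexity fails without $\kappa_\gamma$, even in $\R^2$. To apply
the result one therefore has to know that the interpolation is rectifiable, which may
be false (Remark \ref{rem:norect}), and then to differentiate it. The closest later
works are the following:
\begin{itemize}
\item Aishwarya--Rotem--Shenfeld \cite{ARS} characterized $\sect\ge0$ by convexity
of an entropy tensor, obtained by integrating the Hessian of the Kantorovich
potential along each transport geodesic;
\item Lin--Wang \cite{LW} extended this to arbitrary, and also weighted, lower bounds
on $\ric_p$, and Serres \cite{Se} studied a version of the tensor on Alexandrov
spaces;
\item Ketterer--Metsch--Ohanyan--Zanardini \cite{KMOZ} proved a Lorentzian analogue
of \cite{KM}, again with $\kappa_\gamma$ and with a regularity assumption at all
times.
\end{itemize}
All these conditions are formulated through derivatives of the transport.

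We need some notation to state the result (see also Section \ref{sec:prel}).
Throughout, $(M,g)$ is a complete connected Riemannian manifold without boundary, of
dimension $n\ge2$. We fix $p\in\{1,\dots,n\}$ and $K\in\R$. If $p=1$ we assume
$K\le0$, because no manifold has $\ric_1\ge K>0$. A compactly supported probability
measure is \emph{$p$-rectifiable} if it has the form $\rho\,\cH^p\llcorner\Sigma$ with
$\Sigma$ countably $\cH^p$-rectifiable. For an arbitrary probability measure $\mu$ we
use the lower density
\[
\Theta(\mu,x):=\liminf_{r\downarrow0}\frac{\mu(B(x,r))}{\omega_pr^p},
\]
where $B(x,r)$ is the closed ball and $\omega_p$ is the volume of the unit ball of
$\R^p$. The R\'enyi entropy and the entropy power are
\[
S_p(\mu):=-\int\Theta(\mu,\cdot)^{-1/p}\,d\mu,\qquad
N_p(\mu):=\exp\Big(-\frac2p\int\log\Theta(\mu,\cdot)\,d\mu\Big),
\]
with $0^{-1}=\infty$; the second is defined when the integral exists in
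$[-\infty,\infty]$. If $\mu$ is $p$-rectifiable then $\Theta=\rho$ $\mu$-a.e., so
these are the usual functionals relative to $\cH^p$.

Let $\sin_\lambda$ solve $f''+\lambda f=0$, $f(0)=0$, $f'(0)=1$, and put
\[
m:=\begin{cases}p-1&\text{if $K>0$ or $p=n$},\\ p&\text{otherwise},\end{cases}
\qquad k:=\frac Km .
\]
Thus $K$ is the best lower bound for $\ric_p$ in the space form of curvature $k$. For
$k\theta^2<\pi^2$ the distortion coefficients are
\[
\beta_t(\theta):=\frac{\ell_\theta(t)}{\ell_\theta(1)},\qquad
\ell_\theta(t):=t^{1-m/p}\,\sin_{k\theta^2}(t)^{m/p},
\]
and $\beta_t(\theta):=\infty$ otherwise. For $K=0$ we have $\beta_t=t$, and for
$m=p-1$ these are the coefficients $\tau^{(t)}_{K,p}$ of \cite{St}.

Finally, let $\gamma:[0,1]\to M$ be a minimizing geodesic of length $\theta$. Let
$P_0\subset T_{\gamma_0}M$ and $P_1\subset T_{\gamma_1}M$ be $p$-planes with
orthonormal bases $(u_i)$ and $(v_j)$. Their \emph{cosine along $\gamma$} is
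\[
\sfc_\gamma(P_0,P_1):=\ell_\theta(1)\,
\Big|\det\Big(\big\langle u_i,(D_{\dot\gamma_0}\exp_{\gamma_0})^{-1}v_j\big\rangle
\Big)_{i,j}\Big|^{1/p}.
\]
We set it equal to $0$ if the endpoints are conjugate along $\gamma$ or if
$k\theta^2\ge\pi^2$. In $\R^n$ it is the geometric mean of the cosines of the
principal angles between $P_0$ and $P_1$.

\begin{theorem}[OT characterization of $p$-Ricci lower bounds]\label{thm:main}
The following statements are equivalent. In {\rm(ii)--(iv)}, $t\in(0,1)$ is
arbitrary, and $\{\mu_s\}_{s\in[0,1]}$ is any $W_2$-geodesic, with optimal dynamical
plan $\Pi$, whose endpoints $\mu_i=\rho_i\,\cH^p\llcorner\Sigma_i$, $i=0,1$, are
$p$-rectifiable. We write
\[
a(\gamma):=\beta_{1-t}(|\dot\gamma|)\,\rho_0(\gamma_0)^{-1/p},\qquad
b(\gamma):=\beta_{t}(|\dot\gamma|)\,\rho_1(\gamma_1)^{-1/p}.
\]
\begin{itemize}
\item[(i)] $\ric_p\ge K$.
\item[(ii)] For $\Pi$-a.e.\ $\gamma$,
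\[
\Theta(\mu_t,\gamma_t)^{-2/p}\ge a(\gamma)^2+b(\gamma)^2
+2\,a(\gamma)\,b(\gamma)\,\sfc_\gamma(T_{\gamma_0}\Sigma_0,T_{\gamma_1}\Sigma_1).
\]
\item[(iii)] The R\'enyi entropy satisfies
\[
S_p(\mu_t)^2\ge\Big(\int a\,d\Pi\Big)^2+\Big(\int b\,d\Pi\Big)^2 .
\]
\item[(iv)] If $\log\rho_i\in L^1(\mu_i)$ for $i=0,1$, then $N_p(\mu_t)$ is defined
and, with $W:=W_2(\mu_0,\mu_1)$,
\[
N_p(\mu_t)\ge\beta_{1-t}(W)^2\,N_p(\mu_0)+\beta_t(W)^2\,N_p(\mu_1).
\]
\end{itemize}
\end{theorem}

The bound $\sect\ge K$ is equivalent to $\ric_1\ge K$ if $K\le0$, and to
$\ric_2\ge K$ if $K\ge0$ \cite[Remark 2.3]{KM}. Hence we obtain:

\begin{corollary}[OT characterization of sectional curvature lower bounds]
The bound $\sect\ge K$ is equivalent to each of {\rm(ii)}, {\rm(iii)}, {\rm(iv)},
taken with $p=1$ if $K\le0$ and with $p=2$ if $K\ge0$.
\end{corollary}

For instance, $\ric_p\ge0$ is equivalent to
\[
N_p(\mu_t)\ge(1-t)^2N_p(\mu_0)+t^2N_p(\mu_1),
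\]
which has the form of the Shannon--Stam entropy power inequality \cite{Sta}.

Theorem \ref{thm:main} makes no assumption on $\mu_t$, and it allows transport to cut
points and conjugate points. On rectifiable geodesics, (ii) applied to short time
intervals gives back the differential inequality of \cite{KM}, correction term
included (Remark \ref{rem:KM}). For $p=n$ the cosine is at least $1$, so (ii)
contains the Jacobian inequality of \cite{CMS}. The coefficients $\beta_t$ are optimal
for all $K,p,n$, and in $\R^n$ with $n\ge2p$ equality occurs in (ii) for every angle
(Remark \ref{rem:sharp}). The lower density cannot be replaced by the density with
respect to $\cH^p$, even when the latter exists (Remark \ref{rem:cantor}).

Conditions (iii) and (iv) make sense in metric spaces. It is observed in \cite{KMOZ}
that a link between the condition of \cite{KM} and triangle comparison in non-smooth
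spaces seems to be missing. For our conditions we prove one implication: Alexandrov
spaces of non-negative curvature satisfy them with $K=0$ (Proposition
\ref{prop:alex}). We do not address the converse in metric spaces, nor stability under
Gromov--Hausdorff limits.

Section \ref{sec:prel} collects the background. In Section \ref{sec:blow} we blow up
the optimal plan at a typical geodesic. The Jacobi field estimates of Section
\ref{sec:jac} convert the blow-up into a Euclidean optimal plan, with sharp control of
$p$-dimensional volumes, and Section \ref{sec:eucl} treats the Euclidean problem.
Section \ref{sec:main} contains the proof of Theorem \ref{thm:main}, the examples, and
the Brunn--Minkowski inequalities (Corollary \ref{cor:BM}).

\section{Preliminaries}\label{sec:prel}

\paragraph{\textbf{Optimal transport}}
We refer to \cite{Vi}. Geodesics are minimizing and parametrized with constant speed
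on $[0,1]$. An optimal dynamical plan is a probability measure $\Pi$ on geodesics
under which the law of $(\gamma_0,\gamma_1)$ is optimal for the cost $\sfd^2$. The laws
$\mu_s$ of $\gamma_s$ then form a $W_2$-geodesic, and all $W_2$-geodesics arise in
this way. The set $\Gamma:=\supp\Pi$ is cyclically monotone:
\begin{equation}\label{eq:cm}
\sum_{i=1}^l\sfd^2(\eta^i_0,\eta^i_1)\le\sum_{i=1}^l\sfd^2(\eta^i_0,\eta^{i+1}_1)
\qquad\text{for }\eta^1,\dots,\eta^l\in\Gamma,
\end{equation}
with indices modulo $l$. If $\mu_0,\mu_1$ have compact support and $t\in(0,1)$, the
Monge--Mather shortening principle \cite[Theorem 8.5]{Vi} gives $C\ge1$ such that
\begin{equation}\label{eq:MM}
\sup_{s\in[0,1]}\sfd(\gamma_s,\eta_s)\le C\,\sfd(\gamma_t,\eta_t)
\qquad\text{for }\gamma,\eta\in\Gamma .
\end{equation}

\medskip
\paragraph{\textbf{Rectifiable measures and densities}}
A set is countably $\cH^p$-rectifiable if countably many $p$-dimensional $C^1$
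submanifolds cover $\cH^p$-almost all of it. Let $\mu=\rho\,\cH^p\llcorner\Sigma$ be
$p$-rectifiable. For $\mu$-a.e.\ $x$ we have $0<\rho(x)<\infty$, and there is a
$p$-plane $T_x\Sigma$ such that
\begin{equation}\label{eq:tan}
r^{-p}\,(r^{-1}\exp_x^{-1})_\sharp\mu\rightharpoonup\rho(x)\,\cH^p\llcorner T_x\Sigma
\qquad\text{as }r\downarrow0;
\end{equation}
see \cite[Theorem 2.83]{AFP}. Here $\mu$ is restricted to a normal neighbourhood of
$x$, and convergence is in duality with compactly supported continuous functions.

The Vitali covering theorem and the Lebesgue density theorem hold for all Radon
measures on $M$ \cite[2.8--2.9]{Fe}. Let $\sP^p$ be the packing measure, normalized by
the gauge $\omega_pr^p$. A standard consequence of the covering theorem
\cite[Theorem 6.11]{Ma} is that, for a Borel set $A$ and $0<\Lambda<\infty$,
\begin{equation}\label{eq:pack}
\Theta(\mu,\cdot)\le\Lambda\text{ on }A\quad\Longrightarrow\quad
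\mu(A)\le\Lambda\,\sP^p(A).
\end{equation}

\medskip
\paragraph{\textbf{Linear algebra}}
Let $L$ be a linear map between Euclidean spaces. For a $j$-plane $P$, let $\Jac(L|P)$
be the factor by which $L$ multiplies $j$-volumes in $P$, and put
\[
[L]_j:=\max_P\Jac(L|P)^{1/j}.
\]
This is the geometric mean of the $j$ largest singular values, so
$[LL^*]_j=[L^*L]_j=[L]_j^2$. For symmetric $Q$, let $\tr_PQ$ and $\det_PQ$ be the trace
and the determinant of the form $\langle Q\cdot,\cdot\rangle$ on $P$. The min-max
principle and the arithmetic-geometric mean inequality give
\begin{equation}\label{eq:la}
[Q]_j\le\tfrac1j\max_P\tr_PQ\ \ \text{if }Q\ge0,\qquad
[Q^{-1}]_j^{-1}=\min_P({\det}_PQ)^{1/j}\ \ \text{if }Q>0 .
\end{equation}
Minkowski's determinant inequality states that $\det^{1/j}$ is superadditive on
positive semidefinite $j\times j$ matrices.

By the singular value decomposition, two $p$-planes $E_0,E_1$ have orthonormal bases
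$(e_i)$, $(f_i)$ with $\langle e_i,f_j\rangle=\delta_{ij}\cos\alpha_i$ and
$\alpha_i\in[0,\pi/2]$. We call them \emph{principal bases}, and we set
$\cos(E_0,E_1):=(\prod_i\cos\alpha_i)^{1/p}$.

\medskip
\paragraph{\textbf{Intermediate Ricci curvature and Jacobi tensors}}
We use the conventions of \cite{KM}: $\langle R(w,e)w,e\rangle=\sect(w,e)$ for
orthonormal $w,e$, and $\ric_p(P,w):=\tr_PR(w,\cdot)w$. The bound $\ric_p\ge K$ means
that $\ric_p(P,w)\ge K|w|^2$ for all $p$-planes $P$ and all vectors $w$, orthogonal to
$P$ or not.

Along a geodesic $\gamma$ we identify all tangent spaces with $\R^n$ by a parallel
orthonormal frame, and write $R(s):=R(\dot\gamma_s,\cdot)\dot\gamma_s$. For
$r\in[0,1]$ let $J_r$ be the matrix solution of
\[
J_r''+RJ_r=0,\qquad J_r(r)=0,\qquad J_r'(r)=I .
\]
Then $J_0(1)=D_{\dot\gamma_0}\exp_{\gamma_0}$, and constancy of the Wronskian gives
$J_r(s)^*=-J_s(r)$. Since $\gamma$ is minimizing, $J_r(s)$ is invertible for
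$0<|s-r|<1$, and $U_r:=J_r'J_r^{-1}$ is symmetric. Given $t\in(0,1)$, we set
\begin{equation}\label{eq:H}
H:=U_0(t)-U_1(t),\qquad L_0:=-J_t(0)^{-1},\qquad L_1:=J_t(1)^{-1}.
\end{equation}
The solution $J_0(s)J_0(t)^{-1}-J_1(s)J_1(t)^{-1}$ vanishes at $s=t$ with derivative
$H$, so it equals $J_t(s)H$. At $s=1$ this reads $J_0(1)=J_t(1)HJ_0(t)$. Hence, if the
endpoints of $\gamma$ are not conjugate, $H$ is invertible and
\begin{equation}\label{eq:mixed}
J_0(1)^{-1}=L_0^*H^{-1}L_1 .
\end{equation}

\section{Blow-up of Wasserstein geodesics with rectifiable endpoints}\label{sec:blow}

No curvature bound is used in this section. The cost $\sfd^2$ need not be smooth at
$(\gamma_0,\gamma_1)$, so we work with broken geodesics. Fix $\gamma$ and $t\in(0,1)$.
For small $u,q,v\in\R^n$ put
\[
F(u,q,v):=\frac{\sfd^2(\exp_{\gamma_0}u,\exp_{\gamma_t}q)}{2t}
+\frac{\sfd^2(\exp_{\gamma_t}q,\exp_{\gamma_1}v)}{2(1-t)} .
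\]
This function is smooth near the origin, because $\gamma_t$ is not a cut point of
either endpoint. It is at least $\frac12\sfd^2(\exp_{\gamma_0}u,\exp_{\gamma_1}v)$,
with equality when $\exp_{\gamma_t}q$ is a $t$-intermediate point.

\begin{lemma}\label{lem:taylor}
Let $\Phi(u,q,v):=\frac12\langle Hq,q\rangle-\langle q,L_0u+L_1v\rangle$. Then
\[
F(u,q,v)=F(u,0,v)+\Phi(u,q,v)+O(|(u,q,v)|^3).
\]
\end{lemma}

\begin{proof}
By the first variation formula, the gradient of $F$ in the middle point is the
incoming minus the outgoing velocity of the broken geodesic at time $t$. It vanishes
at the origin. Its linearization is $Y_-'(t)-Y_+'(t)$, where $Y_\pm$ are the Jacobi
fields with $Y_-(0)=u$, $Y_\pm(t)=q$, $Y_+(1)=v$. We have
$Y_-'(t)=U_0(t)q+J_t(0)^{-1}u$ and $Y_+'(t)=U_1(t)q+J_t(1)^{-1}v$. The difference is
$Hq-L_0u-L_1v$, and integration in $q$ gives the claim.
\end{proof}

\begin{lemma}\label{lem:blow}
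Let $\Pi$ be an optimal dynamical plan with $p$-rectifiable endpoints, and let
$t\in(0,1)$. For $\Pi$-a.e.\ $\gamma$ and every rational
$0<\Lambda<\Theta(\mu_t,\gamma_t)$ there is a Radon measure $\nu$ on $(\R^n)^3$, in the
variables $(u,z,v)$, such that $0\in\supp\nu$ and, with $P_i:=T_{\gamma_i}\Sigma_i$:
\begin{itemize}
\item[(a)] $u_\sharp\nu\le\rho_0(\gamma_0)\,\cH^p\llcorner P_0$ and
$v_\sharp\nu\le\rho_1(\gamma_1)\,\cH^p\llcorner P_1$;
\item[(b)] $\nu(\{|z-z_*|\le R\})\ge\Lambda\omega_pR^p$ for all
$(u_*,z_*,v_*)\in\supp\nu$ and $R>0$;
\item[(c)] for all $(u_i,z_i,v_i)\in\supp\nu$ and $q_i\in\R^n$, $i=1,\dots,l$,
\[
\sum_{i=1}^l\Phi(u_i,z_i,v_i)\le\sum_{i=1}^l\Phi(u_i,q_i,v_{i+1}).
\]
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Construction of $\nu$.
For rational $\Lambda,\delta>0$ consider the closed set
\[
Z_{\Lambda,\delta}:=\{x:\ \mu_t(B(x,r))\ge\Lambda\omega_pr^p\text{ for all }0<r\le\delta\}.
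\]
For $\Pi$-a.e.\ $\gamma\in\Gamma$, \eqref{eq:tan} holds at both endpoints, and
$\gamma_t$ is a $\mu_t$-density point of each $Z_{\Lambda,\delta}$ containing it. Fix
such a $\gamma$ and a rational $0<\Lambda<\Theta(\mu_t,\gamma_t)$. Choose $\delta$ with
$\gamma_t\in Z:=Z_{\Lambda,\delta}$.

By \eqref{eq:MM}, the maps
\[
\Psi_r(\eta):=r^{-1}\big(\exp_{\gamma_0}^{-1}\eta_0,\ \exp_{\gamma_t}^{-1}\eta_t,\
\exp_{\gamma_1}^{-1}\eta_1\big)
\]
are defined on the set of $\eta\in\Gamma$ with $\eta_t$ in a fixed small ball around
$\gamma_t$. Restrict $\Pi$ to this set and let $\nu_r:=r^{-p}(\Psi_r)_\sharp\Pi$. By
\eqref{eq:tan} these measures are locally uniformly bounded. Hence
$\nu_{r_j}\rightharpoonup\nu$ along a sequence $r_j\downarrow0$, and \eqref{eq:tan}
gives (a).

\textbf{Step 2.} Proof of (b).
For fixed $R$, \eqref{eq:MM} gives
$\mu_t(B(\gamma_t,Rr))\le\mu_0(B(\gamma_0,CRr))=O(r^p)$. Therefore
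$\mu_t(B(\gamma_t,Rr)\setminus Z)=o(r^p)$, and the limit $\nu$ does not change if we
restrict $\Pi$ further to $\{\eta_t\in Z\}$. It follows that every
$w_*=(u_*,z_*,v_*)\in\supp\nu$ can be written as
\begin{equation}\label{eq:approx}
w_*=\lim_j\Psi_{r_j}(\eta^j)\qquad\text{with }\eta^j\in\Gamma,\ \eta^j_t\in Z .
\end{equation}
For large $j$, the set $\{\eta\in\Gamma:\sfd(\eta_t,\eta_t^j)\le Rr_j\}$ has
$\Pi$-measure at least $\Lambda\omega_p(Rr_j)^p$. Given $\varepsilon>0$, by
\eqref{eq:MM} its image under $\Psi_{r_j}$ eventually lies in the compact set
\[
\{|z-z_*|\le R+\varepsilon,\ |u-u_*|\le CR+\varepsilon,\ |v-v_*|\le CR+\varepsilon\}.
\]
So this set has $\nu$-measure at least $\Lambda\omega_pR^p$, and (b) follows as
$\varepsilon\downarrow0$. The same argument with $\eta^j=\gamma$ shows that
$0\in\supp\nu$.

\textbf{Step 3.} Proof of (c).
Approximate each $(u_i,z_i,v_i)$ by points $(u_i^j,z_i^j,v_i^j)$ in the image of
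$\Psi_{r_j}$, as in \eqref{eq:approx}. By \eqref{eq:cm} and the properties of $F$,
\[
\sum_iF(r_ju_i^j,r_jz_i^j,r_jv_i^j)\le\sum_iF(r_ju_i^j,r_jq_i,r_jv_{i+1}^j).
\]
Insert Lemma \ref{lem:taylor}. Since $F(u,0,v)$ is a function of $u$ plus a function of
$v$, these terms cancel. Divide by $r_j^2$ and let $j\to\infty$.
\end{proof}

\section{Jacobi field estimates}\label{sec:jac}

In this section we assume $\ric_p\ge K$. We fix $t\in(0,1)$ and a geodesic $\gamma$ of
length $\theta$ with $k\theta^2<\pi^2$. We omit $\theta$ from $\ell$ and $\beta$, and
put
\[
h:=\frac{\ell(1)}{\ell(t)\,\ell(1-t)} .
\]
The first estimate below rests on the classical comparison for partial traces of the
Hessian of the distance (cf.\ \cite{Wu}, and \cite{KLR} for a recent use together with
the arithmetic-geometric mean inequality). The other two give control of $H$ from
below.

\begin{proposition}\label{prop:jac}
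The matrix $H$ is positive semidefinite, and
\[
[H]_p\le h,\qquad
[J_t(1)HJ_t(1)^*]_p\le\frac1{h\beta_t^2},\qquad
[J_t(0)HJ_t(0)^*]_p\le\frac1{h\beta_{1-t}^2}.
\]
\end{proposition}

\begin{proof}
The third inequality is the second one for the reversed geodesic. If we replace
$\gamma$ by $s\mapsto\gamma_{(1-\varepsilon)s}$, all quantities in the statement are
continuous at $\varepsilon=0$. So we may assume that $\gamma$ has no pair of conjugate
points.

\textbf{Step 1.} A formula for $H$.
For $s\in[0,1)$ let $D(s):=\int_0^s(J_1^*J_1)^{-1}$ and $Y:=J_1D$. Then
$Y'=J_1'D+(J_1^*)^{-1}$, and the symmetry of $U_1$ gives $Y''=-RY$. Moreover $Y(0)=0$
and $Y(t)$ is invertible. Hence, writing $D:=D(t)$,
\[
U_0(t)=Y'(t)Y(t)^{-1}=U_1(t)+(J_1(t)^*)^{-1}D^{-1}J_1(t)^{-1}.
\]
Thus $H>0$ and, since $J_1(t)^*=-J_t(1)$,
\begin{equation}\label{eq:D}
J_t(1)HJ_t(1)^*=D^{-1}.
\end{equation}

\textbf{Step 2.} Comparison.
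For $\lambda<\pi^2$ put $\cot_\lambda:=\sin_\lambda'/\sin_\lambda$ and
\begin{align*}
h_\lambda&:=\cot_\lambda(t)+\cot_\lambda(1-t)
=\frac{\sin_\lambda(1)}{\sin_\lambda(t)\sin_\lambda(1-t)},\\
d_\lambda&:=\int_0^t\frac{ds}{\sin_\lambda(1-s)^2}
=\frac{\sin_\lambda(t)}{\sin_\lambda(1)\sin_\lambda(1-t)} .
\end{align*}
Let $E\subset\R^n$ be a subspace invariant under all $R(s)$, and hence under all the
matrices above. Suppose that $\tr_PR(s)\ge j\lambda$ for all $s$ and all $j$-planes
$P\subset E$. We claim that
\begin{equation}\label{eq:comp}
[H|_E]_j\le h_\lambda,\qquad[D^{-1}|_E]_j\le d_\lambda^{-1}.
\end{equation}
Let $f:=\sin_\lambda/\sin_\lambda(t)$. For a unit vector $e$, the index lemma gives
$\langle U_0(t)e,e\rangle\le\int_0^t(f'^2-f^2\langle Re,e\rangle)$. Summing over an
orthonormal basis of $P$, we get
\[
\tr_PU_0(t)\le j\int_0^t(f'^2-\lambda f^2)=j\cot_\lambda(t).
\]
In the same way $-\tr_PU_1(s)\le j\cot_\lambda(1-s)$ for $s\in[0,1)$. With
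\eqref{eq:la}, this proves the first half of \eqref{eq:comp}. Next,
\[
\frac d{ds}\log\Jac(J_1(s)|P)=\tr_{J_1(s)P}U_1(s)\ge-j\cot_\lambda(1-s).
\]
So $\Jac(J_1(s)|P)/\sin_\lambda(1-s)^j$ is non-decreasing, and it tends to $1$ as
$s\uparrow1$. Therefore $[J_1(s)|_E]_j\le\sin_\lambda(1-s)$. By Minkowski's determinant
inequality and \eqref{eq:la},
\[
({\det}_PD)^{1/j}\ge\int_0^t\Big({\det}_P\big((J_1^*J_1)^{-1}\big)\Big)^{1/j}ds
\ge\int_0^t[J_1(s)|_E]_j^{-2}\,ds\ge d_\lambda .
\]
By \eqref{eq:la} again, this is the second half of \eqref{eq:comp}.

\textbf{Step 3.} Conclusion.
Let $\lambda:=k\theta^2$. Then $h^p=h_0^{p-m}h_\lambda^m$ and
$(h\beta_t^2)^p=d_0^{p-m}d_\lambda^m$. If $m=p$ or $\theta=0$, we conclude by
\eqref{eq:D} and \eqref{eq:comp} with $E=\R^n$ and $j=p$.

Let $m=p-1$ and $\theta>0$. The vector $\dot\gamma$ is an eigenvector of $H$ and of $D$,
with eigenvalues $h_0$ and $d_0$. The curvature bound on planes containing $\dot\gamma$
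shows that \eqref{eq:comp} applies to $E=\dot\gamma^\perp$ with $j=p-1$. So a product of
$p$ eigenvalues of $H$ which includes the one of $\dot\gamma$ is at most
$h_0h_\lambda^{p-1}$. The corresponding bound for $D^{-1}$ is
$(d_0d_\lambda^{p-1})^{-1}$. If $p=n$, there are no other products.

If $p<n$, then $\lambda>0$, so $h_\lambda\le h_0$ and $d_\lambda\ge d_0$. Averaging over
$(p-1)$-planes shows that \eqref{eq:comp} also applies to $\dot\gamma^\perp$ with $j=p$.
The remaining products are thus at most $h_\lambda^p\le h_0h_\lambda^{p-1}$ and
$d_\lambda^{-p}\le(d_0d_\lambda^{p-1})^{-1}$, respectively.
\end{proof}

If $H$ is singular, its negative powers are understood on its range $\ran H$.

\begin{corollary}\label{cor:jac}
Let $P_0,P_1$ be $p$-planes with $L_iP_i\subset\ran H$. Define injective maps
$G_i:=(hH)^{-1/2}L_i$ on $P_i$, and put $E_i:=G_iP_i$ and $g_i:=\Jac(G_i|P_i)^{1/p}$.
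Then
\[
g_0\ge\beta_{1-t},\qquad g_1\ge\beta_t,\qquad
g_0g_1\cos(E_0,E_1)\ge\beta_{1-t}\beta_t\,\sfc_\gamma(P_0,P_1).
\]
If the endpoints of $\gamma$ are not conjugate and $L_0P_0=L_1P_1$, then
$\sfc_\gamma(P_0,P_1)\ge1$.
\end{corollary}

\begin{proof}
The inverse of $G_1$ is a restriction of $J_t(1)(hH)^{1/2}$, and
$[J_t(1)(hH)^{1/2}]_p\le1/\beta_t$ by Proposition \ref{prop:jac}. Hence $g_1\ge\beta_t$,
and likewise $g_0\ge\beta_{1-t}$. The third inequality is trivial for conjugate
endpoints. Otherwise it is an equality: by \eqref{eq:mixed},
\[
g_0g_1\cos(E_0,E_1)=|\det\langle G_0u_i,G_1v_j\rangle|^{1/p}
=h^{-1}|\det\langle u_i,J_0(1)^{-1}v_j\rangle|^{1/p},
\]
and $h^{-1}=\beta_{1-t}\beta_t\,\ell(1)$. If moreover $L_0P_0=L_1P_1$, then $E_0=E_1$,
and so $\sfc_\gamma=g_0g_1/(\beta_{1-t}\beta_t)\ge1$.
\end{proof}

\section{The law of cosines in Euclidean space}\label{sec:eucl}

A monotone coupling of two $p$-planes can spread over more than $p$ dimensions. The
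next lemma reduces such couplings to linear ones. Testing with a Gaussian and applying
H\"older's inequality is in the spirit of Brascamp--Lieb \cite{BL}.

\begin{lemma}\label{lem:gauss}
Let $X:E\to E_0$ and $Y:E\to E_1$ be linear surjections between Euclidean spaces, with
$\dim E_0=\dim E_1=p$. Let $\nu$ be a Borel measure on $E$ with
$X_\sharp\nu\le c_0\cH^p$ and $Y_\sharp\nu\le c_1\cH^p$. Then there is a $p$-plane
$V\subset E$ such that
\[
I:=\int e^{-\pi|w|^2}d\nu(w)\le\min\{c_0\Jac(X|V),\ c_1\Jac(Y|V)\}.
\]
\end{lemma}

\begin{proof}
Let $(e_i)$, $(f_i)$ be principal bases of $V_0:=(\ker X)^\perp$ and
$V_1:=(\ker Y)^\perp$, with angles $\alpha_i$. The spaces
$\operatorname{span}(e_i,f_i)$ are mutually orthogonal. For $\xi\in[0,1]$ put
\[
s_i:=\tfrac12\big(\alpha_i+\arcsin((2\xi-1)\sin\alpha_i)\big)\in[0,\alpha_i],
\qquad s_i':=\alpha_i-s_i .
\]
Let $v_i$ be the unit vector on the arc from $e_i$ to $f_i$ at angle $s_i$ from $e_i$,
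and let $V_\xi$ be the span of the $v_i$. For $\xi=0,1$ this agrees with the previous
notation. The functions
\[
j_0(\xi):=c_0\Jac(X|V_\xi)=j_0(0)\prod_i\cos s_i,\qquad
j_1(\xi):=c_1\Jac(Y|V_\xi)=j_1(1)\prod_i\cos s_i'
\]
are continuous. The orthogonal projections of $\nu$ to $V_0$ and $V_1$ are at most
$j_0(0)\cH^p$ and $j_1(1)\cH^p$. In particular $I\le j_0(0)$ and $I\le j_1(1)$.

If $j_0(0)\le j_1(0)$ we take $V=V_0$, and if $j_1(1)\le j_0(1)$ we take $V=V_1$.
Otherwise there is $\xi\in(0,1)$ with $j_0(\xi)=j_1(\xi)$. For this $\xi$ we have
$s_i,s_i'<\pi/2$, and the relation $\sin(s_i-s_i')=(2\xi-1)\sin(s_i+s_i')$ means that
$(1-\xi)\tan s_i=\xi\tan s_i'$. Hence, for real $x,y$,
\[
(1-\xi)(x-y\tan s_i)^2+\xi(x+y\tan s_i')^2=x^2+y^2\tan s_i\tan s_i'\le x^2+y^2,
\]
because $s_i+s_i'\le\pi/2$. Apply this in each $\operatorname{span}(e_i,f_i)$, with $x$
the coordinate along $v_i$ and $y$ the orthogonal one ($y=0$ if $\alpha_i=0$). We obtain
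\[
|w|^2\ge(1-\xi)\sum_i\frac{\langle w,e_i\rangle^2}{\cos^2s_i}
+\xi\sum_i\frac{\langle w,f_i\rangle^2}{\cos^2s_i'}\qquad\text{for all }w\in E .
\]
H\"older's inequality now gives $I\le j_0(\xi)^{1-\xi}j_1(\xi)^\xi$, and we take
$V=V_\xi$.
\end{proof}

\begin{proposition}\label{prop:eucl}
Let $E_0,E_1\subset\R^n$ be $p$-planes and let $a,b,\Lambda>0$. Let $\|\cdot\|$ be a
Euclidean norm on $E_0+E_1$ such that the identity map from $\|\cdot\|$ to $|\cdot|$
satisfies $[\mathrm{id}]_p\le1$. Let $\nu\ne0$ be a Borel measure on $E_0\times E_1$, in
the variables $(x,y)$, such that:
\begin{itemize}
\item[(a)] its marginals are at most $a^{-p}\cH^p\llcorner E_0$ and
$b^{-p}\cH^p\llcorner E_1$;
\item[(b)] for $\nu$-a.e.\ $(x_*,y_*)$ and all $R>0$,
$\nu(\{\|x+y-x_*-y_*\|\le R\})\ge\Lambda\omega_pR^p$;
\item[(c)] $\sum_{i=1}^l\langle x_i,y_i-y_{i+1}\rangle\ge0$ for all finite families
$(x_i,y_i)\in\supp\nu$.
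\end{itemize}
Then
\[
\Lambda^{-2/p}\ge a^2+b^2+2ab\cos(E_0,E_1).
\]
\end{proposition}

\begin{proof}
\textbf{Step 1.} A second blow-up, as in the theory of tangent measures \cite{Pr}.
Use coordinates with respect to principal bases. Let $x',y'\in\R^d$ be the coordinates
of $x,y$ for which $\cos\alpha_i>0$, and let $\Delta$ be the diagonal matrix of these
cosines. Then $\langle x,y\rangle=x'\cdot\Delta y'$. By (c) and Rockafellar's theorem
\cite[Theorem 24.8]{Ro}, there is a proper convex function $\varphi$ on $\R^d$ with
$\Delta y'\in\partial\varphi(x')$ on $\supp\nu$.

By Alexandrov's theorem \cite[Theorem 14.25]{Vi}, $\partial\varphi$ is single-valued and
differentiable at Lebesgue-a.e.\ point of the domain of $\varphi$, with symmetric
positive semidefinite derivative. By (a), we can choose $(x_*,y_*)\in\supp\nu$ such that
$x_*'$ is such a point and (b) holds. The hypotheses are invariant under translations,
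so we may assume that $(x_*,y_*)=0$. Then on $\supp\nu$ we have $\langle x,y\rangle\ge0$
and
\[
\Delta y'=Qx'+o(|x'|)\quad\text{as }x'\to0,\qquad\text{where }Q=Q^*\ge0 .
\]
(If $d=0$ this condition is empty, and any point of $\supp\nu$ satisfying (b) will do.)

Let $\nu_r$ be $r^{-p}$ times the image of $\nu$ under $w\mapsto w/r$. These measures
satisfy (a), so they converge along a sequence $r\downarrow0$. The limit $\bar\nu$
satisfies (a) and is supported in the linear space
\[
E:=\{(x,y)\in E_0\times E_1:\ \Delta y'=Qx'\}.
\]
The set $\{\|x+y\|\le R,\ \langle x,y\rangle\ge0\}$ is compact, and its $\nu_r$-measure is
at least $\Lambda\omega_pR^p$. The same lower bound therefore holds for $\bar\nu$.
Integrating over level sets, we find
\begin{equation}\label{eq:lower}
\int e^{-\pi\|x+y\|^2}d\bar\nu\ge\Lambda\int_{\R^p}e^{-\pi|w|^2}dw=\Lambda .
\end{equation}

\textbf{Step 2.} The linear case.
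Let $X,Y:E\to\R^n$ be the maps $(x,y)\mapsto x$ and $(x,y)\mapsto y$. Their images are
$E_0$ and $E_1$, by (a) and $\bar\nu\ne0$. The bilinear form
$\langle Xw,Y\tilde w\rangle=x'\cdot Q\tilde x'$ on $E$ is symmetric and positive
semidefinite. In particular $X+Y$ is injective, and we give $E$ the Euclidean norm
$\|x+y\|$. By \eqref{eq:lower} and Lemma \ref{lem:gauss}, there is a $p$-plane
$V\subset E$ with
\[
\Jac(X|V)\ge\Lambda a^p,\qquad\Jac(Y|V)\ge\Lambda b^p .
\]
Restrict $X$ and $Y$ to $V$. Then $X^*Y$ is symmetric and positive semidefinite, with
determinant $\Jac(X|V)\Jac(Y|V)\cos(E_0,E_1)^p$. The hypothesis on $\|\cdot\|$ gives
$\Jac(X+Y|V)\le1$. By Minkowski's determinant inequality,
\[
1\ge\det(X^*X+Y^*Y+2X^*Y)^{1/p}\ge\Lambda^{2/p}\big(a^2+b^2+2ab\cos(E_0,E_1)\big).
\qedhere
\]
\end{proof}

\section{OT characterization of $p$-Ricci lower bounds, and applications}\label{sec:main}

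\begin{proof}[Proof of Theorem \ref{thm:main}]
(i)$\implies$(ii).

\textbf{Step 1.} We have $k|\dot\gamma|^2<\pi^2$ for $\Pi$-a.e.\ $\gamma$.
Only $K>0$ needs an argument. In that case $\ric\ge(n-1)k$, so $M$ has diameter at most
$\pi/\sqrt k$, with equality only for the round sphere \cite{Ch}. On the sphere,
\eqref{eq:cm} forces all geodesics of $\Gamma$ with antipodal endpoints to start at the
same point. Since $\mu_0$ has no atoms, they form a $\Pi$-null set.

\textbf{Step 2.} Reduction to Euclidean space.
Let $\gamma$ satisfy Step 1 and Lemma \ref{lem:blow}. We may assume
$\Theta(\mu_t,\gamma_t)>0$. Take $\Lambda$ and $\nu$ as in that lemma, and let
$(u,z,v)\in\supp\nu$. By Lemma \ref{lem:blow}(c) with $l=1$, the point $z$ minimizes
$\Phi(u,\cdot,v)$, so
\[
Hz=L_0u+L_1v .
\]
Taking $l=2$, with the origin as second point, we see that $\Phi(u,\cdot,0)$ and
$\Phi(0,\cdot,v)$ are bounded below. Hence $L_0u,L_1v\in\ran H$. By Lemma
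\ref{lem:blow}(a), the marginals of $\nu\neq0$ cannot be concentrated on proper
subspaces of $P_0$ and $P_1$. So $L_iP_i\subset\ran H$, and Corollary \ref{cor:jac}
applies.

Put $x:=G_0u$ and $y:=G_1v$. Then
\begin{equation}\label{eq:red}
\min_q\Phi(u,q,v)=-\tfrac h2|x+y|^2\ \text{ on }P_0\times P_1,\qquad
x+y=(H/h)^{1/2}z\ \text{ on }\supp\nu .
\end{equation}
On $\ran H\supset E_0+E_1$ define $\|w\|:=|(H/h)^{-1/2}w|$. Since $[H]_p\le h$, this norm
is admissible in Proposition \ref{prop:eucl}. We check the hypotheses of that
proposition for the image of $\nu$ under $(u,z,v)\mapsto(x,y)$. Hypothesis (a) holds
with
\[
a=g_0\,\rho_0(\gamma_0)^{-1/p},\qquad b=g_1\,\rho_1(\gamma_1)^{-1/p}.
\]
Hypothesis (b) follows from Lemma \ref{lem:blow}(b), because $\|(H/h)^{1/2}z\|\le|z|$.
Minimizing over the $q_i$ in Lemma \ref{lem:blow}(c) and using \eqref{eq:red}, we get
$\sum|x_i+y_i|^2\ge\sum|x_i+y_{i+1}|^2$. This passes to the closure of the image of
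$\supp\nu$ and gives (c). By Proposition \ref{prop:eucl} and Corollary \ref{cor:jac},
\[
\Lambda^{-2/p}\ge a(\gamma)^2+b(\gamma)^2+2a(\gamma)b(\gamma)\,\sfc_\gamma(P_0,P_1).
\]
Letting $\Lambda\uparrow\Theta(\mu_t,\gamma_t)$ proves (ii).

\medskip
(ii)$\implies$(iii).
We have $-S_p(\mu_t)\ge\int(a^2+b^2)^{1/2}d\Pi$. Now use the triangle inequality for
integrals with values in $\R^2$.

\medskip
(ii)$\implies$(iv).
By (ii)$\implies$(iii) and the implication (iii)$\implies$(i) proved below, Step 1
applies. Hence $k|\dot\gamma|^2<\pi^2$ a.e., and $kW^2<\pi^2$. We argue as in
\cite{EKS}. In the product
\[
\frac{\sin_\lambda(t)}{\sin_\lambda(1)}
=t\prod_{j\ge1}\frac{j^2\pi^2-t^2\lambda}{j^2\pi^2-\lambda}
\]
each factor is log-convex in $\lambda<\pi^2$. So $\log\beta_t(\theta)$ is convex in
$\theta^2$, and Jensen's inequality gives
$\int\log\beta_t(|\dot\gamma|)\,d\Pi\ge\log\beta_t(W)$. For $\xi\in(0,1)$, (ii) and the
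concavity of the logarithm give
\[
-\tfrac2p\log\Theta(\mu_t,\gamma_t)\ge(1-\xi)\log\frac{a(\gamma)^2}{1-\xi}
+\xi\log\frac{b(\gamma)^2}{\xi}.
\]
The right-hand side is bounded below by an integrable function, so $N_p(\mu_t)$ is
defined. Let $A,B$ be the two summands in (iv). Integration yields
$N_p(\mu_t)\ge(A/(1-\xi))^{1-\xi}(B/\xi)^\xi$, and we choose $\xi=B/(A+B)$.

\medskip
(iii)$\implies$(i) and (iv)$\implies$(i).
Fix $x\in M$, a $p$-plane $P\subset T_xM$ and a unit vector $w\in T_xM$. Let
$\theta,\delta>0$, with $\theta+\delta$ less than the injectivity radius at $x$. Let
$\Omega:=\{\theta w+e:e\in P,\ |e|\le\delta\}$, and let $\mu_s$ be the law of
$\exp_x(sv)$ for $v$ uniformly distributed in $\Omega$. This is a $W_2$-geodesic issuing
from $\delta_x$. For $s>0$ the measure $\mu_s$ is $p$-rectifiable, with
\begin{equation}\label{eq:radial}
\rho_s(\exp_x(sv))^{-1}=\cH^p(\Omega)\,s^p\,j(sv),\qquad j(v):=\Jac(D_v\exp_x|P).
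\end{equation}
Apply (iii) or (iv), with $t=\frac12$, to the restriction of this geodesic to
$[\varepsilon,1]$. Discard the first summand, divide by $\cH^p(\Omega)^{2/p}$, and let
$\varepsilon,\delta\downarrow0$. In both cases we obtain
\[
j(\theta w/2)\ge(2\beta_{1/2}(\theta))^p\,j(\theta w).
\]
The expansion of the metric in normal coordinates gives
$j(\theta w)=1-\frac16\theta^2\ric_p(P,w)+O(\theta^3)$, while
$(2\beta_{1/2}(\theta))^p=1+\frac18K\theta^2+O(\theta^4)$. Comparing the terms of order
$\theta^2$, we find $\ric_p(P,w)\ge K$.
\end{proof}

\begin{remark}[Sharpness]\label{rem:sharp}
In the space form of curvature $k$, take $P\ni w$ if $m=p-1$ and $P\perp w$ if $m=p$.
Then $s^pj(s\theta w)=\ell_\theta(s)^p$ in \eqref{eq:radial}. Letting
$\varepsilon,\delta\downarrow0$ as above, we see that $\beta_t$ cannot be replaced by a
continuous function which exceeds it somewhere.

In $\R^p\times\R^p$, let $\mu_0$ be absolutely continuous on $\R^p\times\{0\}$. For $r>0$
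and $\alpha\in[0,\pi/2]$, transport it by the cyclically monotone map
$(x,0)\mapsto r(x\cos\alpha,x\sin\alpha)$. The interpolating map is a similarity with
squared ratio $(1-t)^2+t^2r^2+2t(1-t)r\cos\alpha$. So equality holds in (ii). For
$\alpha=\pi/2$ it also holds in (iii) and (iv). Hence, for $n\ge2p$, the squares in
(iii) cannot be replaced by smaller powers. Equality in (ii) also holds in the planar
example of \cite[Remark 6.2]{KM}, where the cosine is $3/5$.
\end{remark}

\begin{remark}[The lower density is needed]\label{rem:cantor}
Let $\psi:[0,1]\to[0,1]$ replace the base $4$ digits $0,1,2,3$ by $1,3,0,2$,
respectively. It preserves Lebesgue measure. Its graph lies in a self-similar set $T$,
made of four copies of itself scaled by $1/4$. This is the four-corner Cantor set of the
square with vertices $\frac13(0,1)$, $\frac13(1,3)$, $\frac13(3,2)$, $\frac13(2,0)$. It
is purely unrectifiable \cite[Chapter 15]{Ma}, and
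$\cH^1(T)\le\operatorname{diam}T=\sqrt{10}/3$.

Let $\mu_0,\mu_1$ be uniform on $[0,2]\times\{0\}$ and $\{0\}\times[0,2]$. Every coupling
is optimal, and we choose $(2s,0)\mapsto(0,2\psi(s))$. Then $\mu_{1/2}$ is concentrated
on $T$ and projects to Lebesgue measure, so $\mu_{1/2}=\rho\,\cH^1\llcorner T$. We have
$\int\rho^{-1}d\mu_{1/2}\le\sqrt{10}/3<\sqrt2$. Thus (ii) and (iii) fail if $\Theta$ is
replaced by $\rho$.
\end{remark}

\begin{remark}[There may be no rectifiable geodesic]\label{rem:norect}
Let $A\subset[0,1]$ be a compact set of irrational numbers with positive measure. On $A$
the map $\psi$ is continuous and injective, and $\psi(A)$ is nowhere dense. Put
\begin{align*}
\chi(\delta)&:=\inf\big(\{1\}\cup\{|s-s'|:s,s'\in A,\ |\psi(s)-\psi(s')|\ge\delta\}\big),\\
f(y)&:=\int_0^y\chi\big(\operatorname{dist}(r,\psi(A))\big)\,dr .
\end{align*}
The function $\chi$ is non-decreasing, and positive for $\delta>0$. So $f$ is strictly
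increasing and Lipschitz, and for $s,s'\in A$,
\[
|f(\psi(s))-f(\psi(s'))|\le\chi(|\psi(s)-\psi(s')|)\le|s-s'| .
\]
For $s$ uniform in $A$, the laws $\mu_0$ of $(0,\psi(s))$ and $\mu_1$ of
$(s,f(\psi(s)))$ are therefore $1$-rectifiable. An optimal coupling must be monotone in
the second coordinates, so it matches equal values of $s$. For $t\in(0,1)$, $\mu_t$ is
then concentrated on the image of $T$ under the bi-Lipschitz map
$(x,y)\mapsto(tx,(1-t)y+tf(y))$. The unique geodesic is thus purely unrectifiable at all
intermediate times. It is covered by Theorem \ref{thm:main} but not by \cite{KM}.
\end{remark}

\begin{remark}[Recovering the correction term]\label{rem:KM}
Assume (i), and let $\mu_s$ be $p$-rectifiable for all $s$. By \cite[Section 3]{KM},
along $\Pi$-a.e.\ $\gamma$ there are a smooth function $f$ and a smooth family of planes
$P_s$ which agree, for rational $s\in(0,1)$, with $\rho_s(\gamma_s)^{-1/p}$ and
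$T_{\gamma_s}\Sigma_s$. With $\theta=|\dot\gamma|$, the quantity $\kappa_\gamma\theta^2$
is the squared speed of $P_s$ in the Grassmannian. On the interval
$[s-\varepsilon,s+\varepsilon]$ we have
$(2\beta_{1/2})^p=1+\frac12K\theta^2\varepsilon^2+O(\varepsilon^3)$ and
\[
\sfc^p=1+\tfrac23\varepsilon^2\big(\ric_p(P_s,\dot\gamma_s)-K\theta^2\big)
-2\varepsilon^2\kappa_\gamma\theta^2+O(\varepsilon^3).
\]
The terms of order $\varepsilon^2$ in (ii), taken at the midpoint, give
$f''+\frac1p(K-\kappa_\gamma)\theta^2f\le0$. This is the inequality of
\cite[Proposition 6.3]{KM}, from which the entropy estimates of that paper are derived.
On a fixed interval those estimates can be better than (ii), since $\kappa_\gamma$
records the motion at all times.
\end{remark}

We turn to Brunn--Minkowski inequalities. Unlike \cite[Corollary 6.5]{KM}, the following
ones contain no correction term and do not presuppose a rectifiable geodesic.

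\begin{corollary}[$p$-Brunn--Minkowski inequalities]\label{cor:BM}
Assume $\ric_p\ge K$. Let $A_0,A_1\subset M$ be compact and countably
$\cH^p$-rectifiable, with $0<\cH^p(A_i)<\infty$. Let $t\in(0,1)$ and
$\bar\beta_s:=\inf\{\beta_s(\sfd(x,y)):x\in A_0,\ y\in A_1\}$. Then every $W_2$-geodesic
between the normalized measures $\cH^p\llcorner A_0$ and $\cH^p\llcorner A_1$ satisfies
\begin{equation}\label{eq:BM2}
\sP^p(\supp\mu_t)^{2/p}\ge\bar\beta_{1-t}^2\,\cH^p(A_0)^{2/p}
+\bar\beta_t^2\,\cH^p(A_1)^{2/p}.
\end{equation}
If no point of $A_1$ is a cut point of a point of $A_0$, then the set $A_t$ of all
$t$-intermediate points between $A_0$ and $A_1$, whose measure may be infinite,
satisfies
\begin{equation}\label{eq:BM1}
\cH^p(A_t)^{1/p}\ge\bar\beta_{1-t}\,\cH^p(A_0)^{1/p}+\bar\beta_t\,\cH^p(A_1)^{1/p}.
\end{equation}
\end{corollary}

\begin{proof}
By (ii), $\Theta(\mu_t,\cdot)^{-2/p}$ is $\mu_t$-a.e.\ at least the right-hand side of
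\eqref{eq:BM2}. So \eqref{eq:BM2} follows from \eqref{eq:pack}.

For \eqref{eq:BM1} we may assume $\cH^p(A_t)<\infty$. Given $p$-dimensional $C^1$
submanifolds $M_0,M_1$, let $\Gamma'$ be the set of $\gamma\in\Gamma$ such that, for
$i=0,1$, the point $\gamma_i$ is a density point of $A_i\cap M_i$ in $M_i$ and
$P_i:=T_{\gamma_i}A_i=T_{\gamma_i}M_i$. Countably many such sets cover $\Pi$-almost all
of $\Gamma$. Fix $\gamma\in\Gamma'$.

The $t$-intermediate point $\zeta(x,y)$ is a smooth function near $(\gamma_0,\gamma_1)$.
By Lemma \ref{lem:taylor}, its differential there is $D\zeta(u,v)=H^{-1}(L_0u+L_1v)$.
Suppose that $D\zeta$ has rank greater than $p$ on $P_0\times P_1$. Then some $p+1$
coordinates of $\zeta|_{M_0\times M_1}$ form a submersion near $(\gamma_0,\gamma_1)$. A
submersion maps sets of positive measure to sets of positive measure, so
$\cH^{p+1}(A_t)>0$, a contradiction. Hence $L_0P_0=L_1P_1$, and $\sfc_\gamma\ge1$ by
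Corollary \ref{cor:jac}. By (ii), $\Theta(\mu_t,\cdot)^{-1/p}$ is then $\mu_t$-a.e.\ at
least the right-hand side of \eqref{eq:BM1}.

It remains to show that $\mu_t$ is $p$-rectifiable, since then
$1=\int_{A_t}\Theta(\mu_t,\cdot)\,d\cH^p$ gives \eqref{eq:BM1}. The argument is a variant
of \cite{MPW}. Let $\eta,\tilde\eta\in\Gamma'$ tend to $\gamma$. In a chart, the distance
of $\eta_t-\tilde\eta_t$ from the $p$-plane $D\zeta(P_0\times P_1)$ is
$o(\sfd(\eta_0,\tilde\eta_0)+\sfd(\eta_1,\tilde\eta_1))$, because
$\zeta|_{M_0\times M_1}$ is $C^1$. By \eqref{eq:MM} this is $o(|\eta_t-\tilde\eta_t|)$.
So the points $\eta_t$, for $\eta\in\Gamma'$ near $\gamma$, lie on a $p$-dimensional
Lipschitz graph, and countably many such graphs carry $\mu_t$. Finally $\mu_t\ll\cH^p$,
because $\mu_0$ is a Lipschitz image of $\mu_t$ by \eqref{eq:MM}.
\end{proof}

We end with a class of non-smooth spaces. A geodesic space has non-negative curvature in
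the sense of Alexandrov if, for all geodesics $\gamma$, all points $y$ and $t\in[0,1]$,
\[
\sfd^2(\gamma_t,y)\ge(1-t)\sfd^2(\gamma_0,y)+t\,\sfd^2(\gamma_1,y)
-t(1-t)\sfd^2(\gamma_0,\gamma_1).
\]
Rectifiability in a metric space is defined through Lipschitz images of subsets of
$\R^p$.

\begin{proposition}\label{prop:alex}
In a proper geodesic space of non-negative curvature, conditions {\rm(iii)} and
{\rm(iv)} hold with $K=0$ for every integer $p\ge1$.
\end{proposition}

\begin{proof}
Applying the definition twice, and then \eqref{eq:cm}, gives the known inequality
(cf.\ \cite[Chapter 8]{Vi})
\[
\sfd^2(\gamma_t,\eta_t)\ge(1-t)^2\sfd^2(\gamma_0,\eta_0)+t^2\sfd^2(\gamma_1,\eta_1)
\qquad\text{for }\gamma,\eta\in\Gamma .
\]
Fix $\gamma\in\Gamma$ and put $I_s(r):=\int e^{-\pi\sfd^2(\gamma_s,\cdot)/r^2}d\mu_s$. For
$\xi\in(0,1)$, H\"older's inequality with respect to $\Pi$ gives
\[
I_t(r)\le I_0\Big(\frac{r\sqrt{1-\xi}}{1-t}\Big)^{1-\xi}\,
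I_1\Big(\frac{r\sqrt\xi}{t}\Big)^{\xi}.
\]
Integration over level sets and Fatou's lemma give
$\liminf_{r\downarrow0}r^{-p}I_t(r)\ge\Theta(\mu_t,\gamma_t)$. For $i=0,1$ the ratios
$\mu_i(B(x,r))/(\omega_pr^p)$ converge to $\rho_i(x)$ for $\mu_i$-a.e.\ $x$
\cite[Theorem 5.4]{AK}. By dominated convergence, $r^{-p}I_i(r)\to\rho_i(\gamma_i)$ for
$\Pi$-a.e.\ $\gamma$. Hence
\[
\Theta(\mu_t,\gamma_t)^{-2/p}\ge\Big(\frac{a(\gamma)^2}{1-\xi}\Big)^{1-\xi}
\Big(\frac{b(\gamma)^2}{\xi}\Big)^{\xi}.
\]
The choice $\xi=b^2/(a^2+b^2)$ gives $\Theta(\mu_t,\gamma_t)^{-2/p}\ge a^2+b^2$. Now (iii)
and (iv) follow by integration, as in the proof of Theorem \ref{thm:main}.
\end{proof}

\end{document}
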